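\documentclass[11pt]{article}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\rca}{\mathsf{RCA}_0}
\newcommand{\wkl}{\mathsf{WKL}}
\newcommand{\wwkl}{\mathsf{WWKL}}
\newcommand{\rwkl}{\mathsf{RWKL}}
\newcommand{\rcolor}{\mathsf{RCOLOR}}
\newcommand{\dnr}[1]{#1\mbox{-}\mathsf{DNR}}
\newcommand{\avoid}[1]{#1\mbox{-}\mathsf{AVOID}}
\newcommand{\isig}{\mathsf{I}\Sigma^0}
\newcommand{\bsig}{\mathsf{B}\Sigma^0}
\newcommand{\wo}{\mathsf{WO}(\omega^\omega)}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\Tb}{\mathbb{T}}
\newcommand{\Dcal}{\mathcal{D}}
\newcommand{\Gcal}{\mathcal{G}}
\newcommand{\Rcal}{\mathcal{R}}
\DeclareMathOperator{\pos}{pos}
\DeclareMathOperator{\off}{off}
\DeclareMathOperator{\rk}{rk}
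\DeclareMathOperator{\Succ}{Succ}
\renewcommand{\setminus}{\smallsetminus}

\title{Ramsey-type graph coloring and\\ constant-bound diagonal non-computability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The principle $\dnr{h}$ provides an $h$-bounded diagonally non-computable function relative to
every set. Patey proved that for each computable order~$h$, some $\omega$-model of $\dnr{h}$
fails the Ramsey-type graph coloring principle $\rcolor_2$. We push this separation down to
constant bounds. Every countable model of $\Sigma_1$ induction is the first-order part of a
model of $\rca+\wwkl+\neg\rcolor_2$ in which $\dnr{h}$ holds for all functions~$h$ of the model
that eventually exceed each standard integer. In particular, a single $\omega$-model handles all
its orders together with $\wwkl$. We also show that $(\exists k)\,\dnr{k}$ does not imply
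$\rcolor_2$ over $\rca+\bsig_2+\wwkl$. Among non-decreasing bounds the condition on~$h$ is
optimal, and $\bsig_2$ cannot be replaced by $\isig_2$. The proof rests on a game with ordinal
stakes, through which bushy tree forcing defeats arbitrarily many functionals while only
doubling the bushiness.
\end{abstract}

\section{Introduction}

This paper determines how tight a bound can be imposed on diagonally non-computable functions
before their existence yields Ramsey-type compactness. We work in reverse mathematics, and refer
to Simpson~\cite{SOSOA} for the base theory $\rca$, weak K\"onig's lemma $\wkl$, and its
restriction $\wwkl$ to trees of positive measure.

\subsection{Bounded diagonally non-computable functions}

A function $f$ is \emph{diagonally non-computable} (d.n.c.) relative to~$X$ if it never agrees
with $e\mapsto\Phi^X_e(e)$. It is \emph{$h$-bounded} if $f(n)\le h(n)$ for all~$n$. All bounds
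$h$ are assumed to satisfy $h(n)\ge1$, and an integer $k$ is identified with a constant function.

\begin{definition}[Bounded diagonalization]
$\dnr{h}$ states that for every set $X$, some $h$-bounded function is d.n.c.\ relative to~$X$.
$\avoid{h}$ states that for every set $X$ and every partial $X$-computable function~$\psi$, some
$h$-bounded function never agrees with~$\psi$.
\end{definition}

The second principle implies the first, and it does not depend on a numbering of the machines.

For each standard~$k$, $\dnr{k}$ is equivalent to $\wkl$ over $\rca$, by results of Jockusch and
Soare~\cite{JS} and of Friedberg~\cite{Jockusch}. Dorais, Hirst and Shafer
\cite[\S2.4]{DHS} showed that in the presence of $\Sigma^0_2$ induction ($\isig_2$), $\wkl$ already
follows if every set has a d.n.c.\ function with some constant bound. Their main theorem is that
$\Sigma^0_2$ bounding ($\bsig_2$) is not enough for this:
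\begin{equation}\label{eq:dhs}
\rca+\bsig_2+(\exists k)\,\dnr{k}\ \nvdash\ \wkl .
\end{equation}

\subsection{Ramsey-type principles and graph coloring}

Flood's Ramsey-type weak K\"onig's lemma $\rwkl$~\cite{Flood} asks, given an infinite binary
tree, for an infinite set on which arbitrarily long strings of the tree are constant. Bienvenu,
Patey and Shafer~\cite{BPS} introduced its analogue for graphs.

\begin{definition}[Ramsey-type graph coloring]
A graph is \emph{locally $2$-colorable} if all its finite subgraphs are $2$-colorable. A set $H$
of vertices is \emph{homogeneous} if every finite subgraph has a $2$-coloring in which the
vertices from $H$ receive color~$0$. $\rcolor_2$ states that every infinite, locally
$2$-colorable graph has an infinite homogeneous set.
\end{definition}

Over $\rca$ we have $\wkl\to\rwkl\to\rcolor_2$, and the first implication is
strict~\cite{Flood,BPS}. Flood and Towsner~\cite{FT} raised the problem of finding the bounds $h$
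for which $\dnr{h}$ implies $\rwkl$. Two incomparable separations bear on it. Bienvenu, Patey and
Shafer \cite[Theorem~6.11]{BPS} proved that $\wwkl$ does not imply $\rcolor_2$. Patey
\cite[Theorem~4.1]{Patey} built, for each computable order~$h$, an $\omega$-model of
$\dnr{h}+\neg\rcolor_2$. Here an \emph{order} is a non-decreasing unbounded function. See
Liu~\cite{Liu} for a recent account of bounded d.n.c.\ functions.

Theorem~\ref{thm:main} strengthens these two separations and~\eqref{eq:dhs} at once. Over the
standard integers, it gives one model of $\wwkl+\neg\rcolor_2$ satisfying $\dnr{h}$ for every
$h$ of the model that tends to infinity. Over non-standard integers the bound need not grow at
all, and we obtain
\[
\rca+\bsig_2+\wwkl+(\exists k)\,\dnr{k}\ \nvdash\ \rcolor_2 .
\]
This solves the problem of Flood and Towsner over $\rca$ for provably non-decreasing primitive
recursive bounds: $\dnr{h}$ implies $\rwkl$ exactly when $h$ is provably bounded by a fixed
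numeral. For $\avoid{h}$ we get a characterization with no monotonicity assumption
(Corollary~\ref{cor:exact}).

Several ingredients are borrowed. The division into a ground construction and an iteration
preserving a fairness property is due to Lerman, Solomon and Towsner~\cite{LST}. Joining two
components of a graph with the parity that defeats most oracles is the idea
of~\cite{BPS,Patey}. Running a bushy tree construction along a cut, with requirements grouped in
blocks and a low generic, comes from~\cite{DHS}. The new ingredients are the fairness property
of Definition~\ref{def:predictor} and Lemma~\ref{lem:backtrack}, which treats a block at a cost
independent of its size.

\subsection{Notations}

\emph{Models}. The letter $M$ denotes a countable first-order structure and $\omega$ its standard
part; we allow $M=\omega$. If $(M,X)\models\isig_1$, the $\Delta^0_1(X)$ subsets of $M$ form a
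model $M[X]$ of $\rca$, which satisfies $\bsig_2$ if $(M,X)$ does. The words finite, string,
computable and c.e.\ are meant in the sense of~$M$. We freely use the usual consequences of
$\isig_1$: $\Pi^0_1$ induction, the $\Sigma^0_1$ and $\Pi^0_1$ least number principles,
$\bsig_1$, and bounded $\Sigma^0_1$ comprehension.

\emph{Strings and functionals}. We write $\preceq$ for the prefix relation and $\epsilon$ for the
empty string. A computation $\Phi_e^{X\oplus\tau}(x,n)$ is considered convergent only if
$n<|\tau|$ and it halts within $|\tau|$ steps.

\emph{Ordinals}. An ordinal below $\omega^\omega$ is a polynomial in the symbol $\omega$ with
coefficients in~$M$. These are compared lexicographically, starting from the highest degree. Sums
are taken coefficientwise, so they are strictly monotone in each term. The ordinal
$\omega\alpha+c$ is obtained by shifting the coefficients of $\alpha$ and appending~$c$; it is
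ordered as the pair $(\alpha,c)$. For each standard~$m$, $\rca$ proves that there is no infinite
descending sequence below~$\omega^m$, since the $m$ coefficients would stabilize one after the
other. The same assertion for all $m$ at once is denoted $\wo$. It follows from
$\isig_2$~\cite{SimpsonWO}.

\section{Bushy tree forcing}

We need two standard facts on bushy trees~\cite{AKLS,KM}. As in \cite[\S3]{DHS}, it matters that
they are provable in $\rca$.

\begin{definition}[Big and small sets]
A finite tree $T$ is \emph{$j$-bushy above} $\sigma\in T$ if all its nodes are comparable
with~$\sigma$, and each of its nodes $\tau\succeq\sigma$ is a leaf or has at least $j$ children.
A set of strings is \emph{$j$-big above} $\sigma$ if it contains all the leaves of such a tree.
Otherwise it is \emph{$j$-small above}~$\sigma$.
\end{definition}

For a $\Sigma^0_1$ set, bigness is a $\Sigma^0_1$ property. A set that is small above $\sigma$
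does not contain~$\sigma$.

\begin{lemma}[Concatenation]\label{lem:concat}
Let $B$ be a $\Sigma^0_1$ set which is $j$-small above~$\sigma$, and let $T$ be $j$-bushy
above~$\sigma$. Then $B$ is $j$-small above some leaf of~$T$.
\end{lemma}
\begin{proof}
Otherwise, collect by $\bsig_1$ a witness of bigness for each leaf, and graft these trees
on~$T$.
\end{proof}

\begin{lemma}[Partition]\label{lem:partition}
Let $T$ be $2j$-bushy above~$\sigma$. If two finite sets cover the leaves of~$T$, then one of
them is $j$-big above~$\sigma$.
\end{lemma}
\begin{proof}
Label each leaf by one of the two sets that contains it. Going down to~$\sigma$, give each node a
label carried by at least $j$ of its children. The label of $\sigma$ is $j$-big
above~$\sigma$.
\end{proof}

\section{Separation over countable models}

Fix a sequence $(a_i)_{i\in\omega}$ cofinal in~$M$. Our constructions have $\omega$ steps. A
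bushiness parameter which doubles at each step therefore stays standard, and never reaches a
non-standard bound~$k$. To preserve $\bsig_2$ we use the following hypothesis on a set~$X$.
\begin{itemize}
\item[(B)] $(M,X)\models\bsig_2$, and the graph of $i\mapsto a_i$ is $\Sigma^0_2(X)$.
\end{itemize}
Under (B), $\omega$ is $\Sigma^0_2(X)$ too. The construction will have to be definable, so we
cannot list the requirements in an arbitrary external order. Instead, step $i$ treats all the
indices below $a_i$ together.

Let $(M,X)\models\isig_1$ and let $\Tb$ be an $X$-computable tree of strings. An \emph{open set}
is an $X$-c.e.\ subset of $\Tb$ closed under extension in~$\Tb$. Let $U_e$ be the open set
generated by $W^X_e\cap\Tb$.

A \emph{notion of forcing} is a non-empty set $\Pb$ of \emph{conditions} $(\sigma,B)$, where $B$
is open and $\sigma\in\Tb\setminus B$. The set $B$ is presented as a finite union of sets~$U_e$.
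The condition \emph{forbids} $U_e$ if the index $e$ occurs in this presentation. We let
$(\tau,C)\le(\sigma,B)$ if $\sigma\preceq\tau$ and every index occurring in $B$ occurs in~$C$.
Thus conditions are elements of~$M$, and the extension relation is computable.

\begin{definition}
A notion of forcing $\Pb$ is \emph{tame} if every $(\sigma,B)\in\Pb$ satisfies the following.
\begin{itemize}
\item[(T1)] For every $a\in M$, there is a $\tau\succeq\sigma$ with $|\tau|\ge a$ and
$(\tau,B)\in\Pb$.
\item[(T2)] For every finite sequence $V_0,\dots,V_b$ of open sets with $V_0=\Tb$ and
$V_b=\emptyset$, there are $t<b$ and $\tau\succeq\sigma$ such that $\tau\in V_t$ and
$(\tau,B\cup V_{t+1})\in\Pb$.
\end{itemize}
\end{definition}

\begin{lemma}\label{lem:generic}
Let $\Pb$ be tame, let $c_0\in\Pb$, and let $(\Dcal_i)_{i\in\omega}$ be dense subsets of~$\Pb$.
There is a decreasing sequence of conditions $c_i=(\sigma_i,B_i)$ with $c_{i+1}\in\Dcal_i$ such
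that $f=\bigcup_i\sigma_i$ is total on~$M$, no initial segment of $f$ lies in any~$B_i$, and
$(M,X\oplus f)\models\isig_1$.

If $X$ satisfies (B) and the relation $c\in\Dcal_i$ is $\Sigma^0_2(X)$, we can also make
$X\oplus f$ satisfy~(B).
\end{lemma}
\begin{proof}
For $t\le a+1$, let $V^a_t$ be the open set of strings belonging to $U_e$ for at least $t$
indices $e<a$. Given~$c_i$, apply (T1), then (T2), then the density of~$\Dcal_i$. This gives a
condition $c_{i+1}$ such that
\begin{itemize}
\item[$(*)$] $c_{i+1}\le c_i$, $c_{i+1}\in\Dcal_i$, $|\sigma_{i+1}|\ge a_i$, and for some
$t\le a_i$, $\sigma_{i+1}\in V^{a_i}_t$ and $c_{i+1}$ forbids $V^{a_i}_{t+1}$.
\end{itemize}
Consider any sequence satisfying $(*)$. The function $f$ is total. If one of its initial segments
were in~$B_i$, we would have $\sigma_l\in B_l$ for all large~$l$, which is impossible. The last
clause of $(*)$ then yields, for every $e<a_i$,
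\begin{equation}\label{eq:decide}
f\text{ has an initial segment in }U_e\iff\sigma_{i+1}\in U_e .
\end{equation}

The initial segments of $f$ belong to~$M$. Hence every $\Sigma^0_1(X\oplus f)$ formula
$\varphi(y)$ can be put in the form ``$f$ has an initial segment in $U_{g(y)}$'', with $g$
primitive recursive in the parameters. On a bounded interval, $g$ stays below some~$a_i$, so
$\varphi$ is equivalent there to a $\Sigma^0_1(X)$ formula by~\eqref{eq:decide}. This proves
induction for~$\varphi$.

Under the additional hypotheses, $(*)$ can be written $(\exists z)\theta(i,c_i,c_{i+1},z)$ with
$\theta$ a $\Pi^0_1(X)$ formula. Choose at each step the least pair $\langle c_{i+1},z\rangle$.
This choice is $\Sigma^0_2(X)$, so the graph of $i\mapsto c_i$ is $\Sigma^0_2(X)$ by $\bsig_2$.
By~\eqref{eq:decide},
\[
\neg\varphi(y)\iff(\exists i\in\omega)\,[\,g(y)<a_i\wedge\sigma_{i+1}\notin U_{g(y)}\,].
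\]
Thus every $\Pi^0_1(X\oplus f)$ formula is equivalent to a $\Sigma^0_2(X)$ formula. Bounding for
$\Pi^0_1(X\oplus f)$ formulas follows, and this is equivalent to $\bsig_2$ relative
to~$X\oplus f$.
\end{proof}

\section{Main result}

Call a function $h:M\to M$ \emph{large} if for every $j\in\omega$, we have $h(n)\ge j$ for all
sufficiently large $n\in M$. Every order is large, and so is every non-standard constant.

\begin{theorem}\label{thm:main}
Let $(M,Z)$ be a countable model of $\isig_1$. There are a model $(M,S)$ of $\rca+\wwkl$ with
$Z\in S$ and an infinite, locally $2$-colorable graph $\Gcal\in S$ of degree at most~$2$, such
that
\begin{enumerate}
\item $\Gcal$ has no infinite homogeneous set in~$S$;
\item $\avoid{h}$, and hence $\dnr{h}$, holds in $(M,S)$ for every large $h\in S$.
\end{enumerate}
Furthermore,
\begin{enumerate}\setcounter{enumi}{2}
\item if $(M,Z)\models\bsig_2$ and some cofinal function from $\omega$ to $M$ has a
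$\Sigma^0_2(Z)$ graph, then $(M,S)$ can be chosen to satisfy $\bsig_2$;
\item if $M[Z]\models\wo$, then $\Gcal$ can be chosen $Z$-computable.
\end{enumerate}
\end{theorem}

We first define a fairness property which prevents a set from computing an infinite homogeneous
set. The iteration forcing shows that fairness survives the addition of solutions to $\avoid{h}$
and to $\wwkl$. The ground construction supplies the graph and a first fair set. We end with the
consequences of the theorem.

\subsection{Predictors}

\subsubsection{The graph and the fairness property}

An \emph{enumeration} is a sequence $d=(d_s)_{s\in M}$ with $d_s\subseteq d_{s+1}$, where $d_s$ is
a partial function from $[0,s)$ to $\{0,1\}$. We write $d(n)$ for the value eventually given
to~$n$, if there is one.

The graph $\Gcal_d$ has a vertex $v_n$ for each~$n$. When $d(n)$ becomes defined, we join $v_n$ to
$v_{n+1}$ by a path of length $2+d(n)$. The inner vertices of this path are new, and their codes
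record the stage, so $\Gcal_d$ is computable from the enumeration. If $v$ is $v_n$ or one of these
inner vertices, let $\pos(v)=n$ and let $\off(v)$ be its distance from~$v_n$.

The graph has degree at most~$2$. The part built by stage $s$ is properly colored by
$v\mapsto\off(v)+\sum_{i<\pos(v)}d_s(i)\bmod 2$, where undefined terms count as~$0$. So $\Gcal_d$
is locally $2$-colorable.

\begin{definition}\label{def:predictor}
Let $x\le n$. A \emph{guess at $(x,n)$} is a pair $(r,L)$, where $r>n$ and $L$ is a set of
\emph{patterns} $\pi:[x,r)\to\{0,1\}$ such that, of any two patterns differing exactly at~$n$, at
least one is in~$L$. The guess is \emph{lost by stage $s$} if $d_s$ extends a member of~$L$; this
implies $s>n$. A \emph{bet} is a guess together with an ordinal, its \emph{stake}.

An \emph{$m$-play on row $x$} is a finite or infinite sequence $\beta_x,\beta_{x+1},\dots$ such
that
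\begin{itemize}
\item $\beta_n$ is a bet at $(x,n)$ with stake below~$\omega^m$;
\item if $\beta_p$ is lost by stage~$n$, then $\beta_n$ has a smaller stake than~$\beta_p$.
\end{itemize}
An \emph{$m$-predictor} is a function $P$ such that $P(x,x),P(x,x+1),\dots$ is an infinite
$m$-play on row $x$ for every~$x$. A set $X$ is \emph{fair} if $(M,X)\models\isig_1$, $X$ computes
the enumeration~$d$, and $X$ computes no $m$-predictor for any $m\in\omega$.
\end{definition}

A guess predicts $d(n)$ from the other values of $d$ on $[x,r)$. A predictor may be wrong, but it
has to lower its stakes after each error.

\begin{lemma}\label{lem:solution}
A fair set computes no infinite homogeneous set for~$\Gcal_d$.
\end{lemma}
\begin{proof}
We compute a $1$-predictor from such a set~$H$. At most three vertices share a position, so the
positions of the members of $H$ are unbounded. Given $x\le n$, let $u$ be the first member of $H$
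with $\pos(u)\ge x$.

If $n<\pos(u)$, make any guess, with stake $\pos(u)-n$. Otherwise, let $v$ be the first member of
$H$ with $\pos(v)>n$. Bet with stake~$0$, with $r=\pos(v)$, and with the set $L$ of patterns $\pi$
for which
\[
\off(u)+\off(v)+\sum_{\pos(u)\le i<\pos(v)}\pi(i)\quad\text{is odd.}
\]
This is a guess at $(x,n)$, since $\pi(n)$ occurs in the sum. It is never lost, for otherwise a
walk of odd length would join $u$ to~$v$. Only bets of the first kind can be lost, and each of
them has a greater stake than all later bets on its row.
\end{proof}

\subsubsection{Blocks of requirements}

Fix $X$, a tree~$\Tb$, a bound $a\in M$ and an $m\in\omega$. For $e<a$ and $\tau\in\Tb$, the
\emph{play of $e$ along $\tau$} on row $x$ is the longest $m$-play of the form
$\Phi_e^{X\oplus\tau}(x,x),\Phi_e^{X\oplus\tau}(x,x+1),\dots$ Let
\[
D_{x,n}=D^{a,m}_{x,n}=\{\tau\in\Tb:\text{the play of some $e<a$ along $\tau$ on row $x$ reaches }n\}.
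\]
For $\tau\in D_{x,n}$, the \emph{bet of $\tau$ at $(x,n)$} is the one made by the least such~$e$.

Let $w_{x,e}(\tau,s)$ be the least stake of a bet lost by stage $s$ in the play of $e$ along
$\tau$ on row~$x$, or $\omega^m$ if there is no such bet. The \emph{weight} of $\tau$ is
\[
w_x(\tau,s)=\sum_{e<a}w_{x,e}(\tau,s)<\omega^{m+1}.
\]

These notions are used in two situations. In the iteration forcing, $X$ computes~$d$. In the
ground construction, $\tau$ is itself an initial segment $(d_0,\dots,d_{|\tau|-1})$ of the
enumeration, and we only consider stages $s<|\tau|$. In both situations the weights are
$X$-computable, and the $D_{x,n}$ are uniformly $X$-computable open sets.

\begin{lemma}\label{lem:weight}
If $\tau\preceq\rho$ and $s\le s'$, then $w_x(\rho,s')\le w_x(\tau,s)$. The inequality is strict
if for some $n\ge s$, $\rho\in D_{x,n}$ and the bet of $\rho$ at $(x,n)$ is lost by stage~$s'$.
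\end{lemma}
\begin{proof}
Plays grow with the string and lost bets remain lost, so no term of the sum increases. Suppose
that the bet of $\rho$ at $(x,n)$ is made by~$e$, has stake~$\alpha$, and is lost by stage~$s'$.
Every bet of $e$ lost by stage $s$ is lost by stage~$n$, so its stake exceeds~$\alpha$. Since also
$\alpha<\omega^m$, we get $w_{x,e}(\rho,s')\le\alpha<w_{x,e}(\tau,s)$.
\end{proof}

Our notions of forcing will have the following additional property.
\begin{itemize}
\item[(T3)] For all $a\in M$ and $m\in\omega$, every condition has an extension which forbids
$D^{a,m}_{x,n}$ for some $x\le n$.
\end{itemize}

\begin{lemma}\label{lem:fair}
In either situation, let $\Pb$ be tame and satisfy (T3), and let $(\sigma,B)\in\Pb$. There is a
path $f$ through $\Tb$ with no initial segment in~$B$, such that $X\oplus f$ is fair. If $X$
satisfies (B) and $\Pb$ is $\Sigma^0_2(X)$, we can also make $X\oplus f$ satisfy~(B).
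\end{lemma}
\begin{proof}
Apply Lemma~\ref{lem:generic}, letting $\Dcal_i$ consist of the conditions which forbid some
$D^{a_i,i}_{x,n}$. Suppose that $\Phi_e^{X\oplus f}$ is an $m$-predictor, with $m\in\omega$. Take
$i\ge m$ with $a_i>e$. Then $\Phi_e^{X\oplus f}$ is also an $i$-predictor, so by $\bsig_1$, $f$
has an initial segment in every $D^{a_i,i}_{x,n}$. But one of these sets is contained
in~$B_{i+1}$.
\end{proof}

\subsubsection{Backtracking}

To prove (T3), we turn its failure into an $X$-computable predictor. This predictor follows a
candidate condition and copies the majority bet among its extensions. When it loses, it moves to
the extensions which lost with it, whose weight has dropped. It cannot tell which candidates are
valid, so it keeps a list of them. The next lemma isolates this procedure.

\begin{lemma}\label{lem:backtrack}
Suppose that $(M,X)\models\isig_1$, that $X$ computes~$d$, and that $m\in\omega$. Assume given:
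\begin{itemize}
\item an $X$-computable set of \emph{nodes}, with a non-empty $\Pi^0_1(X)$ subset of \emph{live}
nodes;
\item an $X$-computable \emph{rank} $\rk_x(u,s)<\omega^m$, for each row~$x$, node~$u$ and
stage~$s$;
\item a partial $X$-computable function $\Gamma(u,x,n)$, defined at least when $u$ is live and
$x\le n$. Its value is a guess $(r,L)$ at $(x,n)$, together with a finite set of nodes
$\Succ(\pi)$ for each $\pi\in L$.
\end{itemize}
Assume that whenever $\Gamma(u,x,n)$ is defined and $\pi\in L$,
\begin{itemize}
\item[(S1)] if $u$ is live, then $\Succ(\pi)$ contains a live node;
\item[(S2)] if $s\le n$ and $\pi\subseteq d_{s'}$, then $\rk_x(u',s')<\rk_x(u,s)$ for every
$u'\in\Succ(\pi)$.
\end{itemize}
Then $X$ computes an $(m+1)$-predictor.
\end{lemma}
\begin{proof}
Fix a live node~$u_0$. We describe the play on row~$x$, uniformly in~$x$. We maintain a finite
list $\Lambda$ of pairs $(u,s)$, initially consisting of $(u_0,x)$. The rank of a pair is
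$\rk_x(u,s)$, and the \emph{head} of $\Lambda$ is its first pair of maximal rank. If this rank is
$\alpha$ and is attained $c$ times, the \emph{value} of $\Lambda$ is
$\omega\alpha+c<\omega^{m+1}$. As long as the list stays non-empty, its value drops whenever the
head is deleted or is replaced by pairs of smaller rank.

For $n=x,x+1,\dots$, round $n$ has two steps.
\begin{enumerate}
\item If some bet placed since the last change of $\Lambda$ is lost by stage~$n$, take the first
one. Let $\pi\in L$ be its pattern contained in~$d_n$, and let $\Succ(\pi)$ be the set that came
with it. Replace the head by the pairs $(u',n)$ for $u'\in\Succ(\pi)$.
\item Let $(u,s)$ be the head. Compute $\Gamma(u,x,n)$, and search in parallel for a witness that
$u$ is not live. If the search ends first, delete the head and repeat step~2. Otherwise bet the
guess returned by~$\Gamma$, with the value of $\Lambda$ as stake.
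\end{enumerate}

The bet considered in step~1 was obtained from the current head $(u,s)$, at some round $p\ge s$.
By (S1) and $\Pi^0_1$ induction along any finite run, the list always contains a live node. In
particular it is never empty. By (S2), each change of the list lowers its value.

Each attempt in step~2 terminates, since $\Gamma$ converges on live nodes. The number of attempts
in a round is bounded by the length of the list. By $\Sigma^0_1$ induction, every round is
therefore completed.

Finally, suppose that the bet of round $p$ is lost by stage~$n$. Then the list changes after this
bet is placed, at the latest in step~1 of round~$n$. So the stake of round $n$ is smaller than
that of round~$p$.
\end{proof}

\subsection{Iteration forcing}

Throughout this subsection $X$ is fair. We say that a pattern $\pi$ \emph{refutes} a string
$\rho\in D_{x,n}$ if $\pi$ extends a member of the set $L$ in the bet of $\rho$ at $(x,n)$.

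\subsubsection{Adding a bounded function}

Let $h\le_T X$ be large, and let $\Tb$ be the tree of $h$-bounded strings. Let $\Pb_h$ be the set
of pairs $(\sigma,B)$, with $B$ open, such that for some standard $j\ge2$, $B$ is $j$-small above
$\sigma$ and $h(n)+1\ge j$ for all $n\ge|\sigma|$. If $X$ satisfies (B), then $\Pb_h$ is
$\Sigma^0_2(X)$.

\begin{lemma}\label{lem:bushy}
$\Pb_h$ is tame and satisfies (T3).
\end{lemma}
\begin{proof}
Let $(\sigma,B)$ be a condition with witness~$j$.

(T1). Apply Lemma~\ref{lem:concat} to the tree of all extensions of $\sigma$ in $\Tb$ up to length
$\max(a,|\sigma|)$. The witness $j$ is unchanged.

(T2). The statement ``$B\cup V_t$ is $j$-big above $\sigma$'' is $\Sigma^0_1(X)$. It is true for
$t=0$ and false for $t=b$. So it is true for some $t<b$, with a witness~$T$, and false for $t+1$.
By Lemma~\ref{lem:concat}, $B\cup V_{t+1}$ is $j$-small above some leaf $\tau$ of~$T$. Then
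$\tau\notin B$, so $\tau\in V_t$.

(T3). Fix $a$ and~$m$. As $h$ is large, we may assume by (T1) that $h(n)\ge2j$ for all
$n\ge|\sigma|$. Suppose that no extension of $(\sigma,B)$ forbids any $D_{x,n}$. We set up
Lemma~\ref{lem:backtrack}. The nodes are the strings $\tau\succeq\sigma$ of~$\Tb$. A node $\tau$
is live if $B$ is $j$-small above it, and its rank is $w_x(\tau,s)<\omega^{m+1}$.

If $\tau$ is live, then $B\cup D_{x,n}$ is $2j$-big above~$\tau$, since otherwise
$(\tau,B\cup D_{x,n})$ would be a condition. Let $\Gamma(\tau,x,n)$ search for a tree $T$ which is
$2j$-bushy above $\tau$ and has all its leaves in $B\cup D_{x,n}$. Let $F$ be the set of leaves in
$D_{x,n}$, and $E\subseteq B$ the set of remaining leaves. Choose $r>n$ so that $[x,r)$ contains
the domains of the patterns in the bets of all $\rho\in F$. For $\pi:[x,r)\to\{0,1\}$, put
\[
F_\pi=\{\rho\in F:\pi\text{ refutes }\rho\},\qquad
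L=\{\pi:E\cup F_\pi\text{ is $j$-big above }\tau\},
\]
and let $\Succ(\pi)=F_\pi$.

If $\pi$ and $\pi'$ differ exactly at~$n$, then $F_\pi\cup F_{\pi'}=F$. By
Lemma~\ref{lem:partition}, one of $\pi,\pi'$ is in~$L$. So $(r,L)$ is a guess at $(x,n)$. If
$\tau$ is live and $\pi\in L$, Lemma~\ref{lem:concat} gives a live node in $E\cup F_\pi$. This
node is not in~$B$, so it is in~$F_\pi$, which proves (S1). Property (S2) follows from
Lemma~\ref{lem:weight}. Hence $X$ computes an $(m+2)$-predictor, contradicting fairness.
\end{proof}

\subsubsection{Adding a path through a tree of positive measure}

Now let $\Tb$ be the full binary tree. For a finite set of strings~$C$, let $[C]$ be the clopen
set it generates and $\mu(C)$ its measure. For an $X$-c.e.\ set~$B$, we write $\mu(C;B)\ge q$ if
$[C]\setminus[B']$ has measure at least $q$ for every finite $B'\subseteq B$. This is a
$\Pi^0_1(X)$ statement, and we write $\mu(C;B)<q$ for its negation. By $\bsig_1$ it is
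subadditive: if $[C]$ is covered by finitely many sets $[C_l]$ with $\mu(C_l;B)<q_l$, then
$\mu(C;B)<\sum_lq_l$.

Let $\Pb_\mu$ be the set of pairs $(\sigma,B)$, with $B$ open, such that
$\mu(\{\sigma\};B)\ge q$ for some rational $q>0$. It is $\Sigma^0_2(X)$.

\begin{lemma}\label{lem:measure}
$\Pb_\mu$ is tame and satisfies (T3).
\end{lemma}
\begin{proof}
Let $(\sigma,B)$ be a condition with witness~$q_0$. Property (T1) follows from subadditivity.

(T2). Put $\delta=q_0/(b+1)$. The statement $\mu(\{\sigma\};B\cup V_t)<(t+1)\delta$ is
$\Sigma^0_1(X)$, true for $t=0$ and false for $t=b$. Take $t<b$ such that it is true for $t$ and
false for $t+1$. There is a finite set $C\subseteq V_t$ of extensions of $\sigma$ with
$\mu(\{\sigma\};B\cup C)<(t+1)\delta$. Since $\mu(\{\sigma\};B\cup V_{t+1})\ge(t+2)\delta$, we get
$\mu(C;B\cup V_{t+1})\ge\delta$. By subadditivity, $(\tau,B\cup V_{t+1})$ is a condition for some
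$\tau\in C$.

(T3). Fix $a$ and~$m$, and suppose that no pair $(\sigma,B\cup D_{x,n})$ is a condition. We again
use Lemma~\ref{lem:backtrack}. A node is a pair $(C,q)$, where $C$ is a finite set of extensions
of $\sigma$ and $q$ is a rational with $0<q\le\mu(C)$. It is live if $\mu(C;B)\ge q$; for example,
$(\{\sigma\},q_0)$ is live. Let $\ell(C,q)\ge1$ be the least $\ell$ with $(2/3)^\ell\mu(C)<q$, and
put
\[
\rk_x((C,q),s)=\omega\cdot\max_{\tau\in C}w_x(\tau,s)+\ell(C,q)<\omega^{m+2}.
\]

Let $\Gamma((C,q),x,n)$ search for a finite prefix-free set $F\subseteq D_{x,n}$, each of whose
members extends a member of~$C$, such that $\mu(C;B\cup F)<q/8$. Such a set exists, because
$\mu(\{\sigma\};B\cup D_{x,n})<q/8$ and $D_{x,n}$ is open. Define $r$ and $F_\pi$ as in
Lemma~\ref{lem:bushy}, and put
\[
L=\{\pi:\mu(F_\pi)\ge\mu(F)/2\}.
\]
This is a guess at $(x,n)$, as $F_\pi\cup F_{\pi'}=F$ when $\pi,\pi'$ differ exactly at~$n$. Let
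$\Succ(\pi)$ consist of those of the two pairs
\[
(F_\pi,\ q/8),\qquad(F\setminus F_\pi,\ 3q/4)
\]
which are nodes.

If neither pair is a live node, then $\mu(C;B)<q/8+q/8+3q/4=q$. This proves (S1). For (S2),
Lemma~\ref{lem:weight} shows that the maximal weight drops for the first pair and does not
increase for the second. For the second pair we also have $\mu(F\setminus F_\pi)\le\mu(C)/2$, so
\[
\frac{\mu(F\setminus F_\pi)}{3q/4}\le\frac23\cdot\frac{\mu(C)}{q},
\]
and $\ell$ drops. Hence $X$ computes an $(m+3)$-predictor, contradicting fairness.
\end{proof}

\subsection{Ground construction}

\subsubsection{A generic graph}

\begin{lemma}\label{lem:ground}
If $(M,Z)\models\isig_1$, there is an enumeration $d$ such that $Z\oplus d$ is fair. If $Z$
satisfies (B), we can also make $Z\oplus d$ satisfy~(B).
\end{lemma}
\begin{proof}
Take $X=Z$, and let $\Tb$ be the tree of finite initial segments of enumerations. An extension of
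$\sigma\in\Tb$ is \emph{$x$-safe} if it defines no new value $d(n)$ with $n<x$. Let $\Pb$ be the
set of pairs $(\sigma,B)$ such that for some~$x$, no $x$-safe extension of $\sigma$ is in~$B$.
This notion of forcing is $\Sigma^0_2(Z)$. By Lemma~\ref{lem:fair}, it is enough to verify
(T1)--(T3). Let $(\sigma,B)$ be a condition with witness~$x$.

For (T1), extend $\sigma$ without defining new values. For (T2), use $\Sigma^0_1$ induction to
find $t<b$ such that $\sigma$ has an $x$-safe extension $\tau$ in~$V_t$, but none in~$V_{t+1}$.

For (T3), fix $a$ and~$m$, assume that $|\sigma|>x$, and suppose that no extension of $(\sigma,B)$
forbids any $D_{x,n}$. Let $\tau$ be an $x$-safe extension of~$\sigma$, and put $n=|\tau|$. The
pair $(\tau,B\cup D_{x,n})$ is not a condition. So $\tau$ has an $(n+1)$-safe extension $\rho$ in
$B\cup D_{x,n}$, and necessarily $\rho\in D_{x,n}$. Let $(r,L)$ be the guess in its bet at
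$(x,n)$.

The value $d(n)$ is still undefined in~$\rho$. We can therefore complete the values on $[x,r)$ to
a pattern in~$L$: set the other missing values to~$0$, and then choose~$d(n)$. Doing so at a late
enough stage gives an $x$-safe extension $\tau'$ of~$\rho$. By Lemma~\ref{lem:weight},
\[
w_x(\tau',|\tau'|-1)<w_x(\tau,|\tau|-1).
\]
The map $\tau\mapsto\tau'$ can be taken $Z$-computable. Iterating it produces in $M[Z]$ an
infinite descending sequence below~$\omega^{m+1}$. This is impossible, since $m$ is standard.
\end{proof}

\subsubsection{A computable graph}

\begin{lemma}\label{lem:computable}
If $M[Z]\models\rca+\wo$, there is a $Z$-computable enumeration $d$ for which $Z$ is fair.
\end{lemma}
\begin{proof}
We use a finite injury argument. For $i=\langle e,m\rangle\ge m$, the requirement $\Rcal_i$ asks
that $\Phi^Z_e$ is not an $m$-predictor. It holds a row $x_i$ and a point~$n_i$, both initially
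equal to~$i$. At all stages we have $x_0\le n_0<x_1\le n_1<\cdots$, and $d$ is undefined at
each~$n_i$.

At stage~$s$, a requirement $\Rcal_i$ with $i\le s$ \emph{requires attention} if the computations
$\Phi^Z_e(x_i,p)$ for $x_i\le p\le n_i$ halt within $s$ steps and form an $m$-play whose last
guess $(r,L)$ has $r\le s$. If there is no such~$i$, let $d_{s+1}=d_s$. Otherwise the least one
acts. It obtains $d_{s+1}$ by completing $d_s$ on $[x_i,r)$ to a pattern in~$L$, which is possible
because $d_s(n_i)$ is undefined. It then sets $n_i=s+1$, and $x_l=n_l=s+1+l$ for all $l>i$.

Let $\gamma_i$ be the stake of the last bet against which $\Rcal_i$ has acted since $x_i$ last
changed, or $\omega^m$ if there is none. That bet is lost by stage~$n_i$, so each action of
$\Rcal_i$ lowers~$\gamma_i$. Hence each action of one of $\Rcal_0,\dots,\Rcal_i$ lowers
$(\gamma_0,\dots,\gamma_i)$ lexicographically. This tuple can be read as an ordinal below
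$\omega^{(i+1)^2}$, so by $\wo$ these actions stop at some stage. From then on, $x_i$ and $n_i$
are constant and $\Rcal_i$ never requires attention. Thus $\Phi^Z_e$ is not an $m$-predictor.
\end{proof}

\subsection{Assembling the model}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Under the hypothesis of item~3, let $(a_i)$ be the given cofinal function, so that $Z$
satisfies~(B). Otherwise let it be any cofinal sequence. Lemma~\ref{lem:ground} gives an
enumeration $d$ and a fair set $X_0=Z\oplus d$. Under the hypothesis of item~4, use
Lemma~\ref{lem:computable} instead and let $X_0=Z$. Put $\Gcal=\Gcal_d$.

Let $X$ be fair. Lemmas~\ref{lem:fair}, \ref{lem:bushy} and~\ref{lem:measure} solve each of the
following tasks by some $f$ such that $X\oplus f$ is fair, and satisfies (B) if $X$ does.
\begin{itemize}
\item Given a large $h\le_TX$ and a partial $X$-computable~$\psi$, find an $h$-bounded function
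which never agrees with~$\psi$. We start from $(\epsilon,B)$, where
$B=\{\tau\in\Tb:(\exists n<|\tau|)\,\psi(n){\downarrow}=\tau(n)\}$. In a $2$-bushy tree one can
walk from the root to a leaf while avoiding~$\psi$. So $B$ is $2$-small above~$\epsilon$, and
$(\epsilon,B)\in\Pb_h$.
\item Given an $X$-computable binary tree of positive measure, find a path. We start from
$(\epsilon,B)\in\Pb_\mu$, where $B$ is the complement of the tree.
\end{itemize}
Since $M$ is countable, we can build fair sets $X_{l+1}=X_l\oplus f_l$ for $l\in\omega$ so that
every task arising from some $X_l$ is eventually solved. Let $S$ be the union of the second-order
parts of the models $M[X_l]$.

Any formula has its parameters in a single $M[X_l]$. So $(M,S)$ satisfies $\rca$, and it satisfies
$\bsig_2$ in the case of item~3. It satisfies $\wwkl$ and item~2 by construction. Item~1 follows
from Lemma~\ref{lem:solution}.
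\end{proof}

\subsection{Consequences and optimality}

Taking $M=\omega$ and $Z=\emptyset$ unifies the separations of~\cite{Patey} and~\cite{BPS}.

\begin{corollary}
There is an $\omega$-model of $\rca+\wwkl$ which satisfies $\dnr{h}$ for each of its functions $h$
tending to infinity, and in which some infinite computable bipartite graph has no infinite
homogeneous set.
\end{corollary}

Non-standard models give the announced strengthening of~\eqref{eq:dhs}. As recalled in the
introduction, it becomes false if $\bsig_2$ is replaced by $\isig_2$.

\begin{corollary}\label{cor:constant}
$\rca+\bsig_2+\wwkl+(\exists k)\,\dnr{k}$ does not prove $\rcolor_2$. Moreover,
$\rca+\wwkl+(\exists k)\,\dnr{k}+\neg\rcolor_2$ is $\Pi^1_1$-conservative over $\rca$.
\end{corollary}
\begin{proof}
For the first assertion we need a non-standard model as in item~3 of the theorem. We recall a
classical construction~\cite{PK}. Let $K$ be a countable non-standard model of Peano arithmetic.
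In~$K$, let $\nu(a)$ be the least $b>a$ exceeding the codes of all halting computations
$\Phi_e(y)$ with $e,y<a$. The graph of $\nu$ is a Boolean combination of $\Sigma_1$ formulas.
Take a non-standard~$a_0$, put $a_{i+1}=\nu(a_i)$, and let
$M=\{y\in K:(\exists i\in\omega)\,y<a_i\}$.

The initial segment $M$ is closed under partial computable functions with standard index, so it
is a $\Sigma_1$-elementary substructure of~$K$. It is proper, because $K$ can iterate $\nu$ a
non-standard number of times. Suppose that $M\models(\forall y<a)(\exists z)\theta$ with $\theta$
a $\Pi_1$ formula. Then $K\models(\forall y<a)(\exists z<b)\theta$ for every $b\in K\setminus M$,
so the least such $b$ in $K$ belongs to~$M$. Hence $M\models\bsig_2$.

In~$M$, the statement ``some sequence of length $i+1$ starts with~$a_0$, follows~$\nu$ and ends
with~$a$'' is $\Sigma_2$. It defines the graph of $i\mapsto a_i$, since such a sequence of
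non-standard length would bound~$M$. Now apply Theorem~\ref{thm:main} with $Z=\emptyset$, and let
$k$ be any non-standard element.

For the second assertion, a $\Pi^1_1$ sentence unprovable in $\rca$ has a counterexample $Z$ in
some countable non-standard model $(M,Z)$ of $\isig_1$. It remains a counterexample in the model
$(M,S)$ of Theorem~\ref{thm:main}.
\end{proof}

Next we show that largeness is the exact dividing line.

\begin{corollary}\label{cor:exact}
Let $\mathsf{Q}$ be any of $\rcolor_2$, $\rwkl$ and $\wkl$.
\begin{enumerate}
\item Let $h:\omega\to\omega$. Then $\mathsf{Q}$ holds in all $\omega$-models of
$\rca+\avoid{h}$ containing $h$ if and only if $\liminf h<\infty$.
\item Let $h$ be primitive recursive. Then $\rca\vdash\avoid{h}\to\mathsf{Q}$ if and only if for
some $j\in\omega$, $\rca$ proves that $h(n)<j$ for infinitely many~$n$.
\end{enumerate}
Both equivalences hold for $\dnr{h}$ as well when $h$ is non-decreasing (provably so in item~2).
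\end{corollary}
\begin{proof}
Suppose that $j\in\omega$ and that $h(n_e)<j$ along an infinite sequence $n_0<n_1<\cdots$.
Applying $\avoid{h}$ to $\psi(n_e)=\Phi^X_e(e)$ gives $\dnr{j}$, hence $\wkl$, hence~$\mathsf{Q}$.
If $h$ is non-decreasing, it is then bounded by~$j$, so $\dnr{h}$ suffices.

Conversely, if $\liminf h=\infty$ in item~1, apply Theorem~\ref{thm:main} to $(\omega,h)$. If no
$j$ as in item~2 exists, then by compactness $h$ is large in some countable model of $\rca$. Apply
Theorem~\ref{thm:main} to its first-order part.
\end{proof}

When $h$ is unbounded but has a finite lower limit, the strength of $\dnr{h}$ depends on which
machines receive the small bounds. We do not classify these cases. Our last result shows that they
cannot be decided by $\omega$-models alone.

\begin{corollary}
There is a primitive recursive $h$ such that $\dnr{h}$ is equivalent to $\wkl$ over
$\rca+\isig_2$, while $\rca+\bsig_2+\wwkl+\dnr{h}$ does not prove $\rcolor_2$.
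\end{corollary}
\begin{proof}
By padding, choose a primitive recursive injection $g$ with $g(i,e)\ge\max(i,e)$ and with the
following property. If $\Phi^X_i(i)$ halts and takes more than $e$ steps, then $\Phi^X_{g(i,e)}$
simulates $\Phi^X_e(e)$ on every input. Otherwise it diverges everywhere. Let $h(g(i,e))=i+1$, and
let $h(n)=n+1$ outside the range of~$g$. By \cite[\S2.4]{DHS} and Corollary~\ref{cor:constant}, it
suffices to prove in $\rca$ that a set $X$ has an $h$-bounded d.n.c.\ function if and only if it
has one with a constant bound.

Let $f$ be $h$-bounded and d.n.c.\ relative to~$X$. If $e\mapsto f(g(i,e))$ is d.n.c.\ relative to
$X$ for some~$i$, we are done. Otherwise, for each $i$ we can search for an $e$ with
$f(g(i,e))=\Phi^X_e(e)$. Then $\Phi^X_i(i)$ halts within $e$ steps or not at all. So $X'$ exists,
and it computes a $\{0,1\}$-valued function d.n.c.\ relative to~$X$.

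Conversely, let $f$ be $k$-bounded and d.n.c.\ relative to~$X$. The halting computations
$\Phi^X_i(i)$ with $i<k$ have bounded running times. Hence the set of $n$ with $h(n)<k$ and
$\Phi^X_n(n){\downarrow}$ is finite. Replace $f(n)$ by $0$ whenever $f(n)>h(n)$, and then choose
correct values in $\{0,1\}$ on this finite set. The resulting function is $h$-bounded and d.n.c.\
relative to~$X$.
\end{proof}

\end{document}
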